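\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{ytableau}
\usepackage{enumitem}
\setlist[enumerate,1]{itemsep=0pt,label=(\alph*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\dLtwo}{\mathrm{d}_{L^2}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\kE}{\mathfrak{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
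\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the sharp character bounds for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp exponential character bound of Olesker-Taylor, Teyssier
and Thévenin, by inserting weights into the Murnaghan--Nakayama rule. Only textbook facts
about symmetric groups are used. The proof needs order $\sqrt n$ fixed points instead of order
$n$, and so also confirms a conjecture of these authors. Their uniform bound with constant
$1/2$ and their cutoff theorem follow in a few lines.
\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalues of a conjugacy invariant random walk on a finite group are character ratios,
and their multiplicities are squares of dimensions. To locate the mixing time, one therefore
wants to bound each character ratio by the right power of the corresponding dimension. For
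permutations fixing a positive proportion of the points, the right power was found by
Olesker-Taylor, Teyssier and Thévenin \cite{OTT}. The purpose of this paper is to give a short
and elementary proof of their theorem.

\subsection{Main results}

\subsubsection{Bounds on characters}

For a Young diagram $\lambda\vdash n$, we write $\ch^\lambda$ for the corresponding irreducible
character of $\kS_n$, $d_\lambda$ for its dimension, and $\chi^\lambda=\ch^\lambda/d_\lambda$.
A permutation $\sigma$ has $f_i(\sigma)$ cycles of length $i$, and
$f(\sigma)=\max(f_1(\sigma),1)$.

\begin{theorem}\label{thm:main}
There is a universal constant $K$ such that, for all $n\geq2$, all $\lambda\vdash n$ and all
$\sigma\in\kS_n$ with $f(\sigma)\geq K\sqrt n$,
\begin{equation}\label{eq:main}
  |\chi^\lambda(\sigma)|\leq d_\lambda^{-\frac{\ln(n/f(\sigma))}{\ln n}}.
\end{equation}
\end{theorem}

The main theorem of \cite{OTT}, numbered 1.2 there, asserts \eqref{eq:main} for
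$f(\sigma)\geq\delta n$ and $n\geq n_0(\delta)$. It follows from Theorem~\ref{thm:main} with
$n_0(\delta)=(K/\delta)^2$. We also recover the uniform bound \cite[Theorem 1.1]{OTT}.

\begin{theorem}\label{thm:half}
Uniformly in $\lambda\vdash n$ and $\sigma\in\kS_n$, as $n\to\infty$,
\begin{equation}
  |\chi^\lambda(\sigma)|\leq
  d_\lambda^{\left(-\frac12+O\left(\frac1{\ln n}\right)\right)\frac{\ln(n/f(\sigma))}{\ln n}}.
\end{equation}
\end{theorem}

\subsubsection{Applications to mixing times}

Given a conjugacy class $\cC\neq\{\Id\}$, let $X_t$ be the product of $t$ independent uniform
elements of $\cC$. It takes its values in a single coset $\kE$ of the alternating group. Set
$t_\cC=\ln n/\ln(n/f(\cC))$ and
\[
  \dtv(\cC,t)=\frac12\sum_{\pi\in\kE}\Big|\bbP(X_t=\pi)-\frac2{n!}\Big|,
  \qquad
  \dLtwo(\cC,t)^2=\frac{n!}2\sum_{\pi\in\kE}\Big|\bbP(X_t=\pi)-\frac2{n!}\Big|^2.
\]

\begin{theorem}\label{thm:cutoff}
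Fix $0<\varepsilon<1$. The following limits hold as $n\to\infty$, uniformly over the classes
$\cC\neq\{\Id\}$ with $f(\cC)\geq K\sqrt n$.
\begin{enumerate}
\item If $t=\lceil(1+\varepsilon)t_\cC\rceil$, then $\dtv(\cC,t)\to0$ and $\dLtwo(\cC,t)\to0$.
\item If $t=\lfloor(1-\varepsilon)t_\cC\rfloor$, then $\dtv(\cC,t)\to1$ and
$\dLtwo(\cC,t)\to\infty$.
\end{enumerate}
\end{theorem}

For $f(\cC)\geq\delta n$ this is \cite[Theorem 1.3]{OTT}. The extension of the character bound
and of the cutoff theorem to classes with $\omega(\sqrt n)$ fixed points was conjectured in
\cite[Section 1.1]{OTT}.

\subsection{Background and related results}

Roichman \cite{Roi}, for order $n$ fixed points, and Müller and Schlage-Puchta \cite{MSP}, for
all permutations, proved \eqref{eq:main} up to a constant factor in the exponent. Larsen and
Shalev \cite{LS} obtained the factor $1/2-o(1)$ when there are few fixed points, and Teyssier
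and Thévenin \cite{TT} extended this to $o(n)$ fixed points. Before \cite{OTT}, cutoff in total
variation was known for transpositions \cite{DS}, for cycles of length $o(n)$ \cite{BSZ,Hou},
and for all classes of support $o(n)$ \cite{BS}.

To our knowledge, the proof in \cite{OTT} is the only earlier proof of the sharp bound. It
separates the fixed points from the other cycles, applies the character bound of \cite{LS,TT} to
the other cycles, and estimates the resulting skew dimensions with the Naruse hook length
formula. Diagrams without a dominant row or column are cut into three parts and treated in three
cases, the remaining ones require tracking a cancellation between sums over excited diagrams,
and a bootstrapping step then covers small supports. Teyssier \cite[Section 1.3]{TeyProfiles}
points out that no way was known to get such bounds from the Murnaghan--Nakayama rule alone. The
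proof below uses no skew dimensions, no excited diagrams and no earlier character bound.

We do borrow several ideas, and we prove what we need of each.
\begin{itemize}
\item Comparing the number of ribbon tableaux with a multinomial \emph{virtual degree} is the
method of \cite{LS}. Our $\Delta_\lambda$ is a variant of the virtual degree, and
Lemma~\ref{lem:dimension} is the counterpart of the sharp estimate on virtual degrees in
\cite{TT}, where general slicings of diagrams are studied. Counting removable ribbons by the row
or column in which they end is also standard; see \cite[Lemma 3.1]{TeyRiver}.
\item Bootstrapping a character bound through products of random conjugates is used in
\cite{MSP,LT,OTT}, and for compact Lie groups in \cite{AGKL}. Revealing such a product one
transposition at a time is done in \cite{BSZ,BS}.
\item Lemma~\ref{lem:bounded}, on representations of bounded level, is due to Teyssier
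\cite[Theorem 2.2]{TeyProfiles}. We derive it from Frobenius' character polynomials.
\end{itemize}

\subsection{General strategy}

Cut $\lambda$ into rows and columns greedily, and give each box of a slice of length $m$ the
weight $(m/n)^\theta$, where $1/2\leq\theta\leq1$. In the Murnaghan--Nakayama rule, the ribbons
available for a cycle of length at least $2$ then have total weight at most $1$. Only the fixed
points contribute, and for every permutation $\pi$ we get
\begin{equation}\label{eq:key intro}
  |\ch^\lambda(\pi)|\leq\Delta_\lambda^\theta\,
  \big(1+2r^{(1+\theta)/2}n^{-\theta}\big)^{f_1(\pi)},
\end{equation}
where $r$ is the level of $\lambda$ and $\Delta_\lambda$ approximates $d_\lambda$.

Choose $n^\theta$ of the order of $f_1(\pi)$. The last factor is then
$\exp(O(r^{(1+\theta)/2}))$, whereas lowering $\theta$ by $1/\ln n$ divides the first factor by
at least $\exp(r/\log_2(2r))$. The gain beats the loss when $r$ exceeds a constant, provided that
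$\theta$ stays away from $1$. To ensure this, we apply \eqref{eq:key intro} to a product of
random conjugates of $\sigma$, with enough factors to leave about $n^{7/8}$ fixed points or
fewer. This single computation covers all support sizes and all diagrams, except those of
bounded level, whose characters are fixed polynomials in the cycle counts.

\subsection{Notation}

Throughout, $n\geq2$. The conjugate of a diagram $\lambda$ is $\lambda'$, and the \emph{level} of
$\lambda\vdash n$ is $r=n-\max(\lambda_1,\lambda_1')$. The \emph{first} row or column of a set of
boxes is the one of smallest index that the set meets. For $\nu\vdash r$, the diagram $[n-r,\nu]$
has rows $n-r,\nu_1,\nu_2,\ldots$ We make no attempt to optimize constants.

\section{Preliminaries}\label{s:prelim}

Theorems~\ref{thm:main} and~\ref{thm:half} rely only on the following classical facts; see
\cite[Chapter I]{Mac} and \cite[Chapter 3]{Dia}.

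\paragraph{Dimensions.} By the hook length formula, $n!/d_\lambda$ is the product of the hook
lengths of $\lambda$. For $\lambda=[n-r,\nu]$ it gives $d_\lambda\sim n^rd_\nu/r!$ when $\nu$ is
fixed and $n\to\infty$. Since $d_\nu^2\leq r!$, it also gives
\begin{equation}\label{eq:dimension upper}
  d_\lambda\leq\binom nr d_\nu\leq\frac{n^r}{\sqrt{r!}}.
\end{equation}

\paragraph{The Murnaghan--Nakayama rule.} Let $\mu\vdash m$ and $\pi\in\kS_m$, and let
$\tilde\pi\in\kS_{m-\ell}$ be obtained from $\pi$ by deleting a cycle of length $\ell$. Then, with
$\ch^\emptyset=1$,
\begin{equation}\label{eq:MN}
  \ch^\mu(\pi)=\sum_\xi\pm\ch^{\mu\setminus\xi}(\tilde\pi),
\end{equation}
where $\xi$ ranges over the ribbons of size $\ell$ that are removable from $\mu$. Such a ribbon
follows the rim of $\mu$ from the last box of its first row to the last box of its first column.
Given $\mu$ and $\ell$, it is therefore determined by its first row, and also by its first column.

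\paragraph{Conjugation and products.} We have $\ch^{\lambda'}=\sgn\cdot\ch^\lambda$. If $X_t$ is
a product of $t$ independent uniform conjugates of $\sigma$, then Schur's lemma gives
\begin{equation}\label{eq:power}
  \bbE\big[\ch^\lambda(X_t)\big]=d_\lambda\,\chi^\lambda(\sigma)^t.
\end{equation}

\paragraph{Character polynomials.} For each $\nu\vdash r$ there is a polynomial
$Q_\nu(x_1,\ldots,x_r)$, independent of $n$, whose monomials $\prod_ix_i^{a_i}$ all satisfy
$\sum_iia_i\leq r$, such that for $n\geq2r$ and $\sigma\in\kS_n$,
\begin{equation}\label{eq:polynomial}
  \ch^{[n-r,\nu]}(\sigma)=Q_\nu\big(f_1(\sigma),\ldots,f_r(\sigma)\big).
\end{equation}
This is Frobenius' character formula with its first variable set to $1$; see
\cite[Section I.7, Example 14]{Mac}.

\section{Bounds for high-level representations}

In this section $\lambda\vdash n$ has level $r\geq1$.

\subsection{Greedy slicings of diagrams}

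\begin{definition}
Set $\lambda(1)=\lambda$. As long as $\lambda(i)$ is not empty, let the \emph{slice} $L_i$ be the
longer of its first row and its first column (the row in case of a tie), and set
$\lambda(i+1)=\lambda(i)\setminus L_i$. Denote the number of slices by $s$ and their lengths by
$m_1,\ldots,m_s$, and set
\begin{equation}
  \Delta_\lambda=\prod_{i=1}^s(n/m_i)^{m_i}\geq1.
\end{equation}
\end{definition}

\begin{figure}[ht]
\centering
\ytableausetup{boxsize=1.2em}
\begin{ytableau}
2\\
2&3\\
2&3\\
2&3\\
2&3&4&4\\
1&1&1&1&1&1
\end{ytableau}
\caption{The greedy slicing of $[6,4,2,2,2,1]$. The boxes of $L_i$ carry the label $i$.}
\end{figure}

Each $\lambda(i)$ is a translate of a Young diagram, with at most $m_i$ rows and at most $m_i$
columns. In particular $m_1\geq\cdots\geq m_s$. Note also that $m_2+\cdots+m_s=r$.

\begin{lemma}\label{lem:slices}
We have
\[
  \textup{(a)}\quad s-1\leq2\sqrt r,
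  \qquad\qquad
  \textup{(b)}\quad \frac{\ln\Delta_\lambda}{\ln n}\geq\frac r{\log_2(2r)}.
\]
\end{lemma}

\begin{proof}
(a) Each of the slices $L_i,\ldots,L_s$ uses up a row or a column of $\lambda(i)$, so
$s-i+1\leq2m_i$. Summing over $i\geq2$ gives $s(s-1)/2\leq2r$.

(b) The slices $L_2,\ldots,L_s$ give $\ln\Delta_\lambda\geq r\ln(n/m_2)$. Since
$m_2\leq\min(r,n/2)$,
\[
  \frac{\ln n}{\ln(n/m_2)}=1+\frac{\ln m_2}{\ln(n/m_2)}\leq1+\log_2r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dimension}
We have $\Delta_\lambda^{1-8/\ln n}\leq d_\lambda$.
\end{lemma}

\begin{proof}
Let $H_i$ be the product of the hook lengths of the boxes of $L_i$. These hooks lie in
$\lambda(i)$. The sequence $g(m)=m!\,(e/m)^m$ is increasing and satisfies $1\leq g(m)\leq em$. By
the hook length formula and $g(m_1)\leq g(n)$,
\[
  \frac{\Delta_\lambda}{d_\lambda}=\frac1{g(n)}\prod_{i=1}^sg(m_i)\frac{H_i}{m_i!}
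  \leq\prod_{i=1}^sG_i,
  \quad\text{where}\quad
  G_1=\frac{H_1}{m_1!}\quad\text{and}\quad G_i=g(m_i)\frac{H_i}{m_i!}\ \text{ for }i\geq2.
\]
Fix $i$ and write $m=m_i$. It is enough to show that
\begin{equation}\label{eq:one slice}
  \ln G_i\leq\frac8{\ln n}\,m\ln(n/m).
\end{equation}
We always have $H_i\leq(2m)^m$, hence $\ln G_i\leq m\ln(2e)\leq2m$. This proves
\eqref{eq:one slice} when $m\leq n^{3/4}$.

Now let $m>n^{3/4}$, and assume by symmetry that $L_i$ is a row. Read from its last box, its hook
lengths are $1+c_1,\ldots,m+c_m$, where the leg lengths $c_1\leq\cdots\leq c_m$ have sum at most
$n-m$. Chebyshev's sum inequality gives
\[
  \ln\frac{H_i}{m!}\leq\sum_{j=1}^m\frac{c_j}j\leq\frac{n-m}m\sum_{j=1}^m\frac1j
  \leq\frac{n-m}m(1+\ln n).
\]
If $i\geq2$, then $m\leq n-m$, so the last expression also bounds $\ln g(m)$. Using
$n-m\leq n\ln(n/m)$ and $n/m^2\leq n^{-1/2}$, we obtain
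\[
  \ln G_i\leq2(1+\ln n)\frac{n-m}m\leq\frac{2(1+\ln n)}{\sqrt n}\,m\ln(n/m).
\]
This implies \eqref{eq:one slice}, because $(1+\ln n)\ln n\leq4\sqrt n$.
\end{proof}

\subsection{A weighted Murnaghan--Nakayama bound}

\begin{proposition}\label{prop:weighted}
Let $1/2\leq\theta\leq1$ and $u=2r^{(1+\theta)/2}n^{-\theta}$. For every $\pi\in\kS_n$,
\begin{equation}
  |\ch^\lambda(\pi)|\leq\Delta_\lambda^\theta\,(1+u)^{f_1(\pi)}.
\end{equation}
\end{proposition}

\begin{proof}
Give each box of $L_i$ the weight $w_i=(m_i/n)^\theta$, so that $w_1\geq\cdots\geq w_s$. For a set
of boxes $E\subset\lambda$, let $w(E)$ be the product of their weights. Thus
$w(\lambda)=\Delta_\lambda^{-\theta}$. Put $p_\ell=\sum_iw_i^\ell$.

Fix a Young diagram $\mu\subset\lambda$ and an integer $\ell\geq1$. Let $\xi$ be a ribbon of size
$\ell$ removable from $\mu$, and let $i$ be the least index such that $\xi$ meets $L_i$. Then
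$\xi\subset\lambda(i)$, so $w(\xi)\leq w_i^\ell$. Moreover, if $L_i$ is a row then it lies in the
first row of $\xi$, and if it is a column then it lies in the first column of $\xi$. Either way,
$i$ determines $\xi$. Hence $\sum_\xi w(\xi)\leq p_\ell$, and \eqref{eq:MN} gives
\[
  w(\mu)\,|\ch^\mu(\pi)|
  \leq\sum_\xi w(\xi)\,w(\mu\setminus\xi)\,|\ch^{\mu\setminus\xi}(\tilde\pi)|
  \leq p_\ell\max_{\substack{\nu\subset\lambda\\ \nu\vdash|\mu|-\ell}}w(\nu)\,|\ch^\nu(\tilde\pi)|
\]
whenever $\tilde\pi$ is obtained from $\pi\in\kS_{|\mu|}$ by deleting an $\ell$-cycle. Deleting
the cycles of $\pi\in\kS_n$ one after the other, we get
\[
  |\ch^\lambda(\pi)|\leq\Delta_\lambda^\theta\prod_{\ell\geq1}p_\ell^{f_\ell(\pi)}.
\]
For $\ell\geq2$ we have $\theta\ell\geq1$, so $p_\ell\leq\sum_im_i/n=1$. Finally, by the concavity
of $x\mapsto x^\theta$ and Lemma~\ref{lem:slices}(a),
\[
  p_1\leq1+n^{-\theta}\sum_{i\geq2}m_i^\theta\leq1+n^{-\theta}(s-1)^{1-\theta}r^\theta\leq1+u.
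  \qedhere
\]
\end{proof}

\subsection{Fixed points of random products}

\begin{lemma}\label{lem:fixed}
Let $\sigma\in\kS_n$ have $f$ fixed points, and let $X_t$ be a product of $t\geq1$ independent
uniform conjugates of $\sigma$. Assume that $F:=n(f/n)^t\geq\sqrt n$. Then for all $u>0$,
\begin{equation}
  \bbE\big[(1+u)^{f_1(X_t)}\big]\leq\exp\big(2uF+u(u+2)\ln n\big).
\end{equation}
\end{lemma}

\begin{proof}
Generate each conjugate by drawing the $n-f$ entries of its non-trivial cycles one by one,
uniformly and without replacement. Since
$(a_1\,a_2\,\cdots\,a_\ell)=(a_1\,a_2)(a_2\,a_3)\cdots(a_{\ell-1}\,a_\ell)$, we can build $X_t$
along the way: each time a point $b$ is drawn just after a point $a$ of the same cycle, the
current product $\pi$ becomes $\pi\circ(a\,b)$. This changes the images of $a$ and $b$ only, and
the new product fixes neither of them unless $b\in\{\pi(a),\pi^{-1}(a)\}$. Call the draw
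\emph{lucky} in that case. If $Y$ draws are lucky and $U$ points are never drawn, then
$f_1(X_t)\leq U+2Y$. Expanding $(1+u)^U$ gives
\begin{equation}\label{eq:expand}
  (1+u)^{f_1(X_t)}\leq\sum_{J\subset\{1,\ldots,n\}}u^{|J|}Z_J,
  \qquad Z_J=\mathbf 1_{\{\text{no point of $J$ is drawn}\}}\,(1+u)^{2Y}.
\end{equation}

The variable $Z_J$ is a product with one factor per draw: $0$ if the point drawn is in $J$, and
otherwise $(1+u)^2$ or $1$ according to whether the draw is lucky or not. Consider a draw among
$N$ points. If no point of $J$ has been drawn so far, then these $N$ points include $J$, and at
most two of them are lucky. With $v=2u(u+2)$, the conditional mean of the factor is then at most
\[
  \frac{N-|J|+v}N\leq e^{(v-|J|)/N}.
\]
Therefore $\bbE[Z_J]\leq e^{(v-|J|)h}$, where $h=t\sum_{N=f+1}^n1/N$, and \eqref{eq:expand} yields
\[
  \bbE\big[(1+u)^{f_1(X_t)}\big]\leq(1+ue^{-h})^ne^{vh}\leq\exp\big(une^{-h}+vh\big).
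\]
Summing the inequalities $\frac1N\leq\ln\frac N{N-1}\leq(1+\frac1f)\frac1N$, valid for $N>f$,
gives $h\leq\ln(n/F)\leq h+h/f$. Since $f\geq F\geq\sqrt n$, we have $h\leq\ln\sqrt n$ and
$h/f\leq1/e$. Thus $vh\leq u(u+2)\ln n$ and $ne^{-h}\leq Fe^{h/f}\leq2F$.
\end{proof}

\subsection{The bootstrapped bound}

\begin{proposition}\label{prop:high}
There are universal constants $n_0$ and $r_0$ such that \eqref{eq:main} holds whenever
$n\geq n_0$, $f(\sigma)\geq e^9\sqrt n$, and $\lambda$ has level $r\geq r_0$.
\end{proposition}

\begin{proof}
Write $f=f(\sigma)$; we may assume that $f<n$. Let $t\geq1$ be the least integer such that
$F:=n(f/n)^t\leq n^{7/8}$. If $t=1$, then $F=f$. If $t\geq2$, then both $f/n$ and $(f/n)^{t-1}$
exceed $n^{-1/8}$, so $F>n^{3/4}$. For large $n$ we thus have $e^9\sqrt n\leq F\leq n^{7/8}$, and
we can define $\theta\in[1/2,7/8]$ by
\[
  n^\theta=e^{-9}F.
\]
Let $u=2r^{(1+\theta)/2}n^{-\theta}$. Then $u\leq2n^{1/4}$, so $(u+2)\ln n\leq F$ for large $n$.
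By \eqref{eq:power}, Proposition~\ref{prop:weighted} and Lemma~\ref{lem:fixed},
\begin{equation}\label{eq:bootstrap}
  d_\lambda|\chi^\lambda(\sigma)|^t\leq\bbE\,|\ch^\lambda(X_t)|
  \leq\Delta_\lambda^\theta\,\bbE\big[(1+u)^{f_1(X_t)}\big]\leq\Delta_\lambda^\theta\,e^{3uF}.
\end{equation}
Now $3uF\leq6e^9r^{15/16}$, which is at most $r/\log_2(2r)$ if $r_0$ is large enough. Hence
$e^{3uF}\leq\Delta_\lambda^{1/\ln n}$ by Lemma~\ref{lem:slices}(b). Using $F\leq n$ and then
Lemma~\ref{lem:dimension}, we conclude that
\begin{equation}\label{eq:conclude}
  d_\lambda|\chi^\lambda(\sigma)|^t\leq\Delta_\lambda^{\frac{\ln F-8}{\ln n}}
  \leq\Big(\Delta_\lambda^{1-\frac8{\ln n}}\Big)^{\frac{\ln F}{\ln n}}
  \leq d_\lambda^{\frac{\ln F}{\ln n}}=d_\lambda^{1-t\frac{\ln(n/f)}{\ln n}}.
\end{equation}
Dividing by $d_\lambda$ and taking $t$-th roots gives \eqref{eq:main}.
\end{proof}

\section{Bounds for low-level representations}

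Only finitely many levels remain.

\begin{lemma}\label{lem:bounded}
Fix $\nu\vdash r$ and let $\lambda=[n-r,\nu]$. As $n\to\infty$, uniformly over the permutations
$\sigma\in\kS_n$ with $f\geq\sqrt n$ fixed points,
\begin{equation}
  \chi^\lambda(\sigma)=\Big(\frac fn\Big)^r\Big(1+O_\nu\Big(\frac{n-f}{f^2}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $k=n-f$. For each monomial $M$ of the polynomial $Q_\nu$ in \eqref{eq:polynomial}, evaluated
at the cycle counts, we compare $M(\sigma)/f^r$ with $M(\Id)/n^r$. If $M=x_1^a$, where $a\leq r$,
then
\[
  0\leq f^{a-r}-n^{a-r}\leq r\Big(\frac1f-\frac1n\Big)\leq\frac{rk}{f^2}.
\]
Otherwise $M$ has a factor $x_j$ with $j\geq2$, and $M(\Id)=0$. Bound this factor by
$f_j(\sigma)\leq k$, and every other factor $x_i$ by $f_i(\sigma)\leq f^i$, which holds because
$n\leq f^2$. This gives $0\leq M(\sigma)\leq kf^{r-2}$. Summing over the monomials,
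\[
  \frac{\ch^\lambda(\sigma)}{f^r}=\frac{d_\lambda}{n^r}+O_\nu\Big(\frac k{f^2}\Big).
\]
It remains to divide by $d_\lambda/n^r$, which tends to $d_\nu/r!>0$.
\end{proof}

\begin{proposition}\label{prop:low}
For every $r_0$ there is a constant $K$ such that \eqref{eq:main} holds whenever
$f(\sigma)\geq K\sqrt n$ and $\lambda$ has level $r<r_0$.
\end{proposition}

\begin{proof}
Write $f=f(\sigma)$, and note that $f\geq K\sqrt n$ forces $n\geq K^2$. Conjugating $\lambda$ if
necessary, we may assume that $\lambda=[n-r,\nu]$. The right-hand side of \eqref{eq:main} equals
$(f/n)^{\ln d_\lambda/\ln n}$. The case $r=0$ is trivial. For $r=1$ we have
$\chi^\lambda(\sigma)=\frac{f-1}{n-1}\leq\frac fn$ and $d_\lambda\leq n$, which suffices.

Let $2\leq r<r_0$. If $f\leq n^{3/4}$, then $(n-f)/f^2\leq K^{-2}$ and
$\ln(n/f)\geq\frac14\ln n$. If $f>n^{3/4}$, then $(n-f)/f^2\leq n^{-1/2}\ln(n/f)$. In both cases,
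\[
  \frac{n-f}{f^2}\leq\max\Big(\frac4{K^2},\frac{\ln n}{\sqrt n}\Big)\frac{\ln(n/f)}{\ln n}.
\]
There are finitely many $\nu$ to consider, so for $K$ large enough Lemma~\ref{lem:bounded} gives
\begin{equation}\label{eq:low}
  |\chi^\lambda(\sigma)|\leq\Big(\frac fn\Big)^r\exp\Big(\frac{\ln(n/f)}{6\ln n}\Big)
  =\Big(\frac fn\Big)^{r-\frac1{6\ln n}}.
\end{equation}
This implies \eqref{eq:main}, since \eqref{eq:dimension upper} gives
$\ln d_\lambda\leq r\ln n-\frac12\ln2\leq r\ln n-\frac16$.
\end{proof}

\section{Unified character bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n_0$ and $r_0$ from Proposition~\ref{prop:high}, and then $K\geq\max(e^9,\sqrt{n_0})$ from
Proposition~\ref{prop:low}. If $f(\sigma)\geq K\sqrt n$, then $n\geq n_0$, and the two
propositions together cover every level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Theorem~\ref{thm:main}, we may assume that $f_1(\sigma)\leq K\sqrt n$. We may also assume that
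$r\geq1$. Proposition~\ref{prop:weighted} with $\theta=1/2$, followed by
Lemmas~\ref{lem:slices}(b) and~\ref{lem:dimension}, gives
\[
  |\ch^\lambda(\sigma)|\leq\Delta_\lambda^{1/2}\exp(2Kr^{3/4})
  \leq\Delta_\lambda^{1/2+O(1/\ln n)}\leq d_\lambda^{1/2+O(1/\ln n)}.
\]
Thus $|\chi^\lambda(\sigma)|\leq d_\lambda^{-1/2+O(1/\ln n)}$, and the theorem follows because
$\ln(n/f(\sigma))\leq\ln n$.
\end{proof}

\begin{remark}
The same proof gives the refinement \cite[Theorem 5.8]{OTT}, in which the exponent in
\eqref{eq:main} is multiplied by $\gamma=1+\frac{\ln r}{8\ln n}$ for $r\geq2$. It does so for all
$f(\sigma)\geq n^{3/4}$, once $n$ is large. Indeed, in the proof of Proposition~\ref{prop:high} we
then have $F=n^{1-\beta}$ with $1/8\leq\beta\leq1/4$. Put $F'=n^{1-\beta\gamma}=Fr^{-\beta/8}$ and
define $\theta$ by $n^\theta=e^{-9}F'$ instead. Then $1/2\leq\theta\leq1-\beta$, and
\eqref{eq:bootstrap} holds with $3uF\leq6e^9r^{1-3\beta/8}\leq6e^9r^{61/64}$. For a larger $r_0$,
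the inequalities in \eqref{eq:conclude} therefore hold with $F'$ in place of $F$, as required. For
$2\leq r<r_0$ the refinement follows from \eqref{eq:low}, since \eqref{eq:dimension upper} and
$r!\geq r^{r/2}$ give $\gamma\ln d_\lambda\leq r\ln n-\frac18r\ln r\leq r\ln n-\frac16$.
\end{remark}

\section{Cutoff for conjugacy invariant random walks}

The passage from Theorem~\ref{thm:main} to cutoff is the classical one, also followed in
\cite[Section 6]{OTT}. It uses two published results. The upper bound lemma of Diaconis and
Shahshahani \cite{DS}, that is, the Cauchy--Schwarz inequality combined with the Plancherel
formula, reads here
\begin{equation}\label{eq:DS}
  4\,\dtv(\cC,t)^2\leq\dLtwo(\cC,t)^2
  =\frac12\sum_{\lambda\neq[n],[1^n]}d_\lambda^2\,|\chi^\lambda(\cC)|^{2t}.
\end{equation}
Liebeck and Shalev \cite{LiS} proved that
$\sum_{\lambda\neq[n],[1^n]}d_\lambda^{-a}=O(n^{-a})$ for each fixed $a>0$.

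\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
(a) Theorem~\ref{thm:main} says that $|\chi^\lambda(\cC)|\leq d_\lambda^{-1/t_\cC}$. Each summand in
\eqref{eq:DS} is therefore at most $d_\lambda^{-2\varepsilon}$, and the sum is
$O(n^{-2\varepsilon})$.

(b) Write $f=f(\cC)$, and let $U$ be the number of points fixed by all $t$ factors of $X_t$. Its
mean is $n(f/n)^t\geq n^\varepsilon$. Its variance is at most its mean, because
$\frac{f(f-1)}{n(n-1)}\leq(f/n)^2$. By Chebyshev's inequality, $X_t$ belongs to
$B=\{\pi\in\kE:f_1(\pi)\geq n^\varepsilon/2\}$ with probability at least $1-4n^{-\varepsilon}$. A
uniform element of $\kE$ has at most $2$ fixed points on average, so it belongs to $B$ with
probability at most $4n^{-\varepsilon}$. Hence $\dtv(\cC,t)\geq1-8n^{-\varepsilon}$. The
Cauchy--Schwarz inequality on $B$ also gives
$1-8n^{-\varepsilon}\leq2n^{-\varepsilon/2}\,\dLtwo(\cC,t)$, so $\dLtwo(\cC,t)\to\infty$.
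\end{proof}

\end{document}
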